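\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Assum}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}
\renewcommand{\qedsymbol}{$\boxtimes$}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\li}{l^\infty(\hat G)}
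\newcommand{\cc}{c_{00}(\hat G)}
\newcommand{\dmin}{\partial_{\min}S}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{The Doob--Hunt theorem for random walks on discrete quantum groups
and monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Neshveyev and Tuset on convergence to the Martin
boundary, for every discrete quantum group and every generating and transient
probability measure. The convergence is in fact almost uniform. It follows that
the Poisson boundary is always the weak closure of the Martin boundary. The
categorical form of the conjecture is proved for all rigid C$^*$-tensor
categories with simple unit. We also show that each positive harmonic element,
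bounded or not, has a unique representing functional concentrated on a minimal
part of the Martin boundary.
\end{abstract}

\section{Introduction}

The boundary theory of a transient Markov chain rests on two theorems of Doob
\cite{Doob} and Hunt \cite{Hunt}. The first says that almost every path has a
limit in the Martin boundary. The second says that each positive harmonic
function is the integral of the Martin kernel against exactly one measure on the
minimal part of that boundary. One consequence is that the Martin boundary, with
the distribution of the limit point, is a model of the Poisson boundary.

Biane studied noncommutative versions of these questions on duals of compact
groups, see for instance \cite{Biane}, and Collins \cite{Collins} continued this
work. For a general discrete quantum group $\hat G$ the Poisson boundary was
introduced by Izumi \cite{Izumi} and the Martin boundary by Neshveyev and Tuset
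\cite{NT04}. The latter authors showed that positive harmonic elements are
represented by functionals on the Martin boundary. In \cite{NT03} they
conjectured a quantum form of convergence to the boundary (Conjecture
\ref{conj} below) and showed that it would identify the Poisson boundary with
the weak closure of the Martin boundary.

Jordans \cite[Thm.\ 3.1]{Jordans} verified the conjecture for the dual of
$\mathrm{SU}_q(2)$, $0<q<1$, and generating measures with
$\sum_t\mu(t)(1+q^2)^{2t}<\infty$. He also showed that its validity is preserved
by monoidal equivalence, which covers a family of free orthogonal quantum groups,
and he formulated it for C$^*$-tensor categories. His proof uses the explicit
description of the Martin boundary as a Podle\'s sphere. Apart from these
examples and ordinary discrete groups, the conjecture has to our knowledge
remained open. Malacarne and Neshveyev \cite{MN} computed the Martin boundaries
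of the duals of free unitary quantum groups. They pointed out that, for lack of a
general theorem, this could not be claimed to cover the computation of the
Poisson boundary in \cite{VVV}.

In this paper we prove the conjecture in full (Theorem \ref{thm_main}). There is
no moment condition and no restriction on the quantum group, and the Martin
boundary need not be known. We obtain more than the conjectured strong$^*$
convergence. Along almost every path of the classical walk on $\Irr(G)$, each
element of the Martin compactification approaches its harmonic part in operator
norm, and in the quantum path space the convergence is almost uniform. The
categorical version holds as well, with or without a fibre functor (Theorem
\ref{thm_cat}). Finally we prove the quantum form of the second theorem of Doob
and Hunt, the unique representation of positive harmonic elements (Theorem
\ref{thm_rep}). Our method gives no rate of convergence, so it does not recover
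the exponential rate found in \cite{Jordans} for $\mathrm{SU}_q(2)$.

The classical proof uses stopping times, and the lack of a noncommutative
substitute is the obstacle described in \cite{Jordans}. We get around it by
forgetting the multiplication. Each matrix block of $\li$ is a Hilbert space for
its invariant state, and the quantum walk becomes the classical walk on $\Irr(G)$
together with a contraction on every edge. Classical random times are then
available. We reverse time at the last exit from a finite set, which is Hunt's
idea \cite{Hunt} (see also \cite{Dynkin}), and replace the upcrossing inequality
by an $L^2$ maximal inequality. The multiplication is recovered afterwards,
because on a spectral subspace of the adjoint action the Hilbert norm and the
operator norm are equivalent, uniformly over the blocks. Spectral subspaces were
used in \cite{MN} for a different reduction to classical walks.

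\bigskip
Section \ref{sec_prelim} fixes notation and states the conjecture. Section
\ref{sec_chains} is purely probabilistic and contains the main argument. It is
applied to quantum groups in Section \ref{sec_quantum} and to tensor categories
in Section \ref{sec_cat}. Unbounded harmonic elements and the minimal boundary
are the subject of Section \ref{sec_rep}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Compact and discrete quantum groups}

Our conventions are those of \cite{NT04} and \cite{Jordans}; a general reference
is \cite{NT13}. Inner products are antilinear in the first variable. Let $G$ be a
compact quantum group with Haar state $h_G$ and Hopf $*$-algebra $\Com[G]$. Put
$S=\Irr(G)$, let $0\in S$ be the trivial class, and let
$U_s\in C(G)\ten B(\Hcal_s)$ represent $s\in S$. We have the algebras
\[
\cc\subset c_0(\hat G)\subset\li\subset\Ucal(G)=\prod_{s\in S}B(\Hcal_s)
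\]
and the comultiplication $\hat\Delta$. We write $a_s$ for the components of
$a\in\Ucal(G)$ and $I_s$ for the unit of $B(\Hcal_s)$. Functions on $S$ are
identified with central elements. If $\rho$ is the Woronowicz character, then the
quantum dimensions, the invariant states and the right Haar weight are
\[
d_s=\Tr(\rho_s),\qquad \varphi_s(a)=d_s^{-1}\Tr(a_s\rho_s^{-1}),\qquad
\hat\psi=\sum_s d_s^2\varphi_s .
\]
On $B(\Hcal_s)$ we use the inner product $\langle a,b\rangle=\varphi_s(a^*b)$. Its
norm is written $\|\cdot\|_2$, while $\|\cdot\|$ is the operator norm.

The adjoint action is $\alpha(a)_s=U_s^*(1\ten a_s)U_s$. It preserves $\varphi_s$,
and $Q_0:=(h_G\ten\iota)\alpha$ is given by $Q_0(a)_s=\varphi_s(a)I_s$.

\begin{Not}
For finite $\Lambda\subset S$ let $\Com[G]_\Lambda$ be the span of the matrix
coefficients of the $U_t$ with $t\in\Lambda$. By the orthogonality relations
there is $c_\Lambda\in\Com[G]_\Lambda$ such that $h_G(c_\Lambda^*\,\cdot)$ equals
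the counit on $\Com[G]_\Lambda$ and kills the coefficients of all other
irreducible representations. Put
\[
Q_\Lambda(a)=(h_G\ten\iota)\big((c_\Lambda^*\ten1)\alpha(a)\big),\qquad
C_\Lambda=h_G(c_\Lambda^*c_\Lambda)^{1/2}.
\]
On $B(\Hcal_s)$ this is the orthogonal projection onto
$\{b:\alpha(b)\in\Com[G]_\Lambda\ten B(\Hcal_s)\}$. We say that $a\in\Ucal(G)$ has
\emph{finite spectrum} if $Q_\Lambda a=a$ for some finite $\Lambda$. Such elements
form a $*$-algebra containing $\cc$.
\end{Not}

The Cauchy--Schwarz inequality for the slice map $h_G\ten\iota$ gives
\begin{equation}\label{eq_spectral}
(Q_\Lambda a)^*(Q_\Lambda a)\le C_\Lambda^2\,Q_0(a^*a),\qquad\text{that is,}\qquad
\|(Q_\Lambda a)_s\|\le C_\Lambda\|a_s\|_2\quad(s\in S).
\end{equation}
What matters is that $C_\Lambda$ does not depend on $s$.

\subsection{Noncommutative random walks}

For a probability measure $\mu$ on $S$ put $\varphi=\sum_r\mu(r)\varphi_r$,
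$P_r=(\varphi_r\ten\iota)\hat\Delta$ and
\[
P=\sum_r\mu(r)P_r,\qquad \check P=\sum_r\mu(r)P_{\bar r}.
\]
These maps commute with $\alpha$ and with the modular group
$a\mapsto\rho^{-it}a\rho^{it}$ of $\hat\psi$. If $m^t_{r,s}$ is the multiplicity
of $U_t$ in $U_r\ten U_s$, then $P(I_t)_s=p(s,t)I_s$, where
\begin{equation}\label{eq_p}
p(s,t)=\sum_r\mu(r)\,m^t_{r,s}\frac{d_t}{d_rd_s}.
\end{equation}
The Markov chain $(X_n)_{n\ge0}$ on $S$ with this transition matrix is the
\emph{central walk}. The measure $\mu$ is \emph{generating} if the central walk
is irreducible, and \emph{transient} if the central walk is transient. Both are
assumed from now on; in particular $S$ is countable. The convolution powers of
$\varphi$ are $\varphi^n=\sum_sp^n(0,s)\varphi_s$.

\begin{Def}[\cite{NT04}]
The \emph{Martin kernel} is the completely positive map
\begin{equation}\label{eq_K}
K\colon\cc\to\li,\qquad
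K(x)=\Big(\sum_{n\ge0}\check P^n(x)\Big)\Big(\sum_{n\ge0}\check P^n(I_0)\Big)^{-1}.
\end{equation}
The \emph{Martin compactification} $\tilde M$ is the C$^*$-algebra generated by
$\cc$ and $K(\cc)$. The \emph{Martin boundary} is $M=\tilde M/c_0(\hat G)$.
\end{Def}

The second factor in \eqref{eq_K} is central, so $K$ commutes with each
$Q_\Lambda$. Hence the elements of finite spectrum are dense in $\tilde M$. The
adjoint action restricts to $\tilde M$ \cite[Thm.\ 3.5]{NT04}, so
$Q_\Lambda\tilde M\subset\tilde M$. The \emph{Poisson boundary} is
$H^\infty=\{h\in\li:Ph=h\}$ with the product $h\cdot h'=\lim_nP^n(hh')$.

The path space is the von Neumann algebra
$\Ncal=\bigotimes_{-\infty}^{-1}(\li,\varphi)$ with its faithful normal product
state $\varphi^\infty$. Put $j_n(a)=\cdots\ten1\ten\hat\Delta^{n-1}(a)$. If $E_n$
is the $\varphi^\infty$-preserving conditional expectation onto the last $n$
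factors, then
\begin{equation}\label{eq_En}
\varphi^\infty j_n=\varphi^n,\qquad E_nj_l=j_nP^{l-n}\quad(l\ge n).
\end{equation}
An element $a\in\li$ is \emph{regular} if $j_\infty(a)=\lim_nj_n(a)$ exists in the
strong$^*$ topology. The regular elements form a C$^*$-algebra containing
$c_0(\hat G)$ and $H^\infty$. On this algebra $\theta_0=\lim_nP^n$ is a
$*$-homomorphism onto $H^\infty$ with $j_\infty\theta_0=j_\infty$, and
$\nu=\lim_n\varphi^n$ is a state. Proofs are in \cite[\S2.5]{Jordans}.

\begin{Conj}[\cite{NT03}]\label{conj}
For all $x\in\cc$ and $h\in H^\infty$,
\begin{enumerate}
\item $K(x)$ is regular;
\item $\hat\psi(xh)=\nu(K(x)h)$.
\end{enumerate}
\end{Conj}

When both statements hold, the random walk is said to \emph{converge to the
boundary}.

\subsection{C$^*$-tensor categories}

Let $\Ccal$ be a strict rigid C$^*$-tensor category with simple unit, closed under
subobjects and finite direct sums. In this setting $S=\Irr(\Ccal)$, the class of
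the unit is $0$, and $d_s$ is the intrinsic dimension of a representative $U_s$.
We write $\tr_X$ for the normalised categorical trace. A natural transformation
$\eta\colon\iota\ten U\to\iota\ten V$ is determined by its components
$\eta_s\in\Hom(U_s\ten U,U_s\ten V)$. Let $\Nat_b(U,V)$ and $\Nat_{00}(U,V)$ be
the spaces of bounded and of finitely supported ones. Following \cite{NY} and
\cite[\S5]{Jordans}, put
\[
\hat\Delta(\eta)_{X,Y}=\eta_{X\ten Y},\qquad
P_r(\eta)_X=(\tr_{U_r}\ten\iota)(\eta_{U_r\ten X}),\qquad
\tr_\mu=\sum_r\mu(r)\tr_{U_r}.
\]
Then $P$, $\check P$, $p$ and $K\colon\Nat_{00}(U,V)\to\Nat_b(U,V)$ are defined by
the same formulas as before. Here $I_s$ is the transformation whose only nonzero
component is the identity at $s$.

Call $\eta\in\Nat_b(U,V)$ \emph{regular} if
\begin{equation}\label{eq_catreg}
D_{n,l}=\hat\Delta^{l-1}(\eta)-\iota^{\ten(l-n)}\ten\hat\Delta^{n-1}(\eta)
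\quad\text{satisfies}\quad
(\tr_\mu^{\ten l}\ten\tr_U)(D_{n,l}^*D_{n,l})\to0
\end{equation}
as $l>n\to\infty$, and the same is true for $\eta^*$. For $\zeta\in\Nat_b(X,Y)$
the tensor product is $\eta\ten\zeta=(\eta\ten\iota_Y)(\iota_U\ten\zeta)$, where
$(\iota_U\ten\zeta)_Z=\zeta_{Z\ten U}$.

\begin{Def}[{\cite[\S5.3]{Jordans}}]\label{def_cat}
The random walk on $\Ccal$ \emph{converges to the boundary} if for all
$\eta\in\Nat_{00}(U,V)$ and all $\zeta\in\Nat_b(X,Y)$ with $P\zeta=\zeta$, the
transformation $K(\eta)$ is regular and
\begin{equation}\label{eq_catrep}
\sum_sd_s^2(\tr_{U_s}\ten\iota)\big((\eta\ten\zeta)_s\big)
=\lim_n\tr_\mu^{\ten n}\hat\Delta^{n-1}\big(K(\eta)\ten\zeta\big)
\quad\text{in }\Hom(U\ten X,V\ten Y).
\end{equation}
\end{Def}

\section{Markov chains with coefficients}\label{sec_chains}

This section does not involve quantum groups.

\begin{Assum}\label{ass}
We are given an irreducible transient Markov chain $(X_n)$ on a countable set $S$,
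with transition matrix $p$ and a base point $0$. We are also given finite
dimensional Hilbert spaces $\Kcal_s$, with norms $\|\cdot\|_2$, and contractions
$T_{st}\colon\Kcal_t\to\Kcal_s$ for $s,t\in S$.
\end{Assum}

Let $\Pb_r$ and $\Ex_r$ refer to the chain started at $r$; the subscript is
dropped when $r=0$. Put $g(r,s)=\sum_{n\ge0}p^n(r,s)$ and $m(s)=g(0,s)$. For a
finite path $\gamma=(s_0,\dots,s_n)$, with $n=0$ allowed, write
\[
p(\gamma)=p(s_0,s_1)\cdots p(s_{n-1},s_n),\qquad
T_\gamma=T_{s_0s_1}\cdots T_{s_{n-1}s_n}.
\]
For $n\le l$ let $T_{n,l}$ be the operator $T_\gamma$ of the random path
$(X_n,\dots,X_l)$.

A \emph{section} is a family of vectors $f(s)\in\Kcal_s$. It is \emph{bounded} if
$\sup_s\|f(s)\|_2<\infty$, and a bounded section is \emph{harmonic} if it is fixed
by
\[
(\Pcal f)(s)=\sum_tp(s,t)T_{st}f(t).
\]
The \emph{Martin section} of a vector $v\in\Kcal_r$ is
\[
k_v(s)=\frac1{m(s)}\sum_{\gamma\colon r\to s}p(\gamma)T_\gamma^*v ,
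\]
where the sum is over all paths from $r$ to $s$. It is bounded, because
$\|k_v(s)\|_2\le\|v\|_2\,g(r,s)/g(0,s)$ and $g(0,s)\ge p^n(0,r)g(r,s)$ for every $n$.

\subsection{Convergent sections}

To compare vectors in different fibres we use the usual isometric dilation along
a path. Fix a path $(X_n)$, let $J_n$ be the inclusion of the $n$th summand in
$\bigoplus_n\Kcal_{X_n}$, and set
\[
V_0=J_0,\qquad V_{n+1}=V_nT_{n,n+1}+J_{n+1}(1-T_{n,n+1}^*T_{n,n+1})^{1/2}.
\]
The range of $V_n$ lies in the summands $0,\dots,n$. So by induction the $V_n$
are isometries with $V_n^*V_l=T_{n,l}$ for $n\le l$. For a section $f$ put
$\delta_f(n,l)=\|V_nf(X_n)-V_lf(X_l)\|_2^2$. For $n\le l$ we have
\begin{equation}\label{eq_delta}
\delta_f(n,l)=\|f(X_n)\|_2^2+\|f(X_l)\|_2^2
-2\re\langle f(X_n),T_{n,l}f(X_l)\rangle .
\end{equation}
In particular $\delta_f(n,l)$ depends only on $X_n,\dots,X_l$.

\begin{Def}
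A bounded section $f$ is \emph{convergent} if $(V_nf(X_n))_n$ is a Cauchy sequence
$\Pb$-almost surely.
\end{Def}

By irreducibility and the Markov property, the same then holds $\Pb_r$-almost
surely for every $r$. The convergent sections form a uniformly closed linear
space. It contains every bounded $f$ such that $\|f(X_n)\|_2\to0$ almost surely.
If $f$ and $f'$ are convergent, then $T_{0,n}f(X_n)=V_0^*V_nf(X_n)$ and
$\langle f(X_n),f'(X_n)\rangle$ converge almost surely. We obtain a semi-inner
product
\[
\langle f,f'\rangle_\partial=\lim_n\Ex\langle f(X_n),f'(X_n)\rangle,
\]
with seminorm $\|\cdot\|_\partial$.

The next lemma will be used in both directions of time.

\begin{Lem}\label{lem_max}
Let $(Y_i)$ be a Markov chain on $S$ with any initial distribution and transition
matrix $q$. Let $L_{st}\colon\Kcal_t\to\Kcal_s$ be contractions, and let $L_{i,j}$
and $\delta_f^Y$ be formed from $Y$ and $L$ as above. Suppose that $\sigma$ is an
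almost surely finite stopping time and $f$ is a bounded section with
\[
f(Y_i)=\sum_tq(Y_i,t)L_{Y_it}f(t)\qquad\text{on }\{i<\sigma\}.
\]
Then for every $\eps>0$
\[
\Pb\Big(\max_{i,j\le\sigma}\delta^Y_f(i,j)>4\eps\Big)
\le\frac1\eps\Big(\Ex\|f(Y_\sigma)\|_2^2-\Ex\|f(Y_0)\|_2^2\Big).
\]
\end{Lem}
\begin{proof}
By hypothesis $\langle f(Y_0),L_{0,i\wedge\sigma}f(Y_{i\wedge\sigma})\rangle$ is a
bounded martingale, with mean $\Ex\|f(Y_0)\|_2^2$. Since the $L_{st}$ are
contractions, Jensen's inequality shows that $\|f(Y_{i\wedge\sigma})\|_2^2$ is a
bounded submartingale. By \eqref{eq_delta}, $\delta^Y_f(0,i\wedge\sigma)$ is
therefore a bounded nonnegative submartingale, and its mean tends to
$\Ex\|f(Y_\sigma)\|_2^2-\Ex\|f(Y_0)\|_2^2$. Doob's inequality now bounds the
probability that $\max_{i\le\sigma}\delta_f^Y(0,i)>\eps$. Outside this event the
triangle inequality gives $\delta^Y_f(i,j)\le4\eps$ for all $i,j\le\sigma$.
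\end{proof}

\begin{Prop}\label{prop_harm}
Bounded harmonic sections are convergent. If $f$ is convergent, then
$\theta f=\lim_n\Pcal^nf$ exists pointwise, is bounded and harmonic, and
$\|(f-\theta f)(X_n)\|_2\to0$ almost surely.
\end{Prop}
\begin{proof}
Let $f$ be bounded and harmonic. Then $\Ex\|f(X_n)\|_2^2$ increases to a finite
limit $b$. Apply Lemma \ref{lem_max} to $Y_i=X_{n+i}$ with constant $\sigma$, and
let $\sigma\to\infty$. This gives
\[
\Pb\Big(\sup_{l,l'\ge n}\delta_f(l,l')>4\eps\Big)
\le\eps^{-1}\big(b-\Ex\|f(X_n)\|_2^2\big)\to0 ,
\]
so $f$ is convergent.

Now let $f$ be convergent. By dominated convergence
$\Pcal^nf(r)=\Ex_r[T_{0,n}f(X_n)]$ converges, and the limit $\theta f$ is bounded
and harmonic. For $l\ge n$ we have
\[
f(X_n)-\Pcal^{l-n}f(X_n)=\Ex\big[f(X_n)-T_{n,l}f(X_l)\,\big|\,X_0,\dots,X_n\big],
\]
and $f(X_n)-T_{n,l}f(X_l)=V_n^*(V_nf(X_n)-V_lf(X_l))$. Letting $l\to\infty$ we get
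\[
\Ex\|(f-\theta f)(X_n)\|_2^2\le\Ex\sup_{l\ge n}\delta_f(n,l)\to0 .
\]
The section $f-\theta f$ is convergent, so $\|(f-\theta f)(X_n)\|_2$ has an almost
sure limit. That limit must be $0$.
\end{proof}

\subsection{Convergence of Martin sections}

\begin{Thm}\label{thm_sections}
For every $r\in S$ and $v\in\Kcal_r$ the section $k_v$ is convergent, and
\begin{equation}\label{eq_reproducing}
\langle k_v,f\rangle_\partial=\langle v,(\theta f)(r)\rangle
\end{equation}
for every convergent section $f$.
\end{Thm}
\begin{proof}
Write $k=k_v$. Choose finite sets $F_1\subset F_2\subset\cdots$ with union $S$ and
$0,r\in F_1$. Let $\tau_N$ be the time of the last visit to $F_N$. Under $\Pb$ and
under $\Pb_r$ these times are almost surely finite and increase to $\infty$. Put
\[
e_N(s)=1_{F_N}(s)\,\Pb_s(X_n\notin F_N\text{ for all }n\ge1).
\]

We first reverse the chain. Since $m(t)=\sum_sm(s)p(s,t)$ for $t\ne0$, the formula
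\[
q(t,s)=\frac{m(s)p(s,t)}{m(t)}\quad(t\ne0),\qquad q(0,0)=1,
\]
defines a transition matrix. Fix $N$. Let $Y_i=X_{\tau_N-i}$ until this sequence
first reaches $0$, and let $Y_i=0$ afterwards. If $t_0,\dots,t_{i-1}\neq0$, then
summing over the value of $\tau_N-i$ gives
\begin{align*}
\Pb(Y_0=t_0,\dots,Y_i=t_i)&=m(t_i)\,p(t_i,t_{i-1})\cdots p(t_1,t_0)\,e_N(t_0)\\
&=m(t_0)e_N(t_0)\,q(t_0,t_1)\cdots q(t_{i-1},t_i).
\end{align*}
So $Y$ is a Markov chain with transition matrix $q$ and initial distribution
$me_N$. Equip it with the contractions $L_{ts}=T_{st}^*$. Until $Y$ reaches $0$ we
have $L_{i,j}=T_{\tau_N-j,\tau_N-i}^*$, and hence
$\delta^Y_k(i,j)=\delta_k(\tau_N-j,\tau_N-i)$ by \eqref{eq_delta}.

Splitting off the last step of the paths in the definition of $k$ shows that
\[
k(t)=\sum_sq(t,s)L_{ts}k(s)\qquad(t\ne0,r).
\]
Let $N'\le N$. The first time at which $Y$ visits $F_{N'}$ is a stopping time for
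$Y$, and it equals $\tau_N-\tau_{N'}$. With $b_N=\Ex\|k(X_{\tau_N})\|_2^2$, Lemma
\ref{lem_max} gives
\[
\Pb\Big(\max_{\tau_{N'}\le n,l\le\tau_N}\delta_k(n,l)>4\eps\Big)
\le\frac{b_{N'}-b_N}{\eps}.
\]
In particular the nonnegative sequence $(b_N)$ decreases, say to $b$. Letting
$N\to\infty$ we find
\[
\Pb\Big(\sup_{n,l\ge\tau_{N'}}\delta_k(n,l)>4\eps\Big)\le\frac{b_{N'}-b}{\eps}.
\]
The right hand side tends to $0$ as $N'\to\infty$. Hence $k$ is convergent.

Let $f$ be convergent. Under $\Pb$ the distribution of $X_{\tau_N}$ is $me_N$.
Under $\Pb_r$ the path $(X_0,\dots,X_{\tau_N})$ equals a given
$\gamma\colon r\to s$ with probability $p(\gamma)e_N(s)$. Therefore
\[
\Ex\langle k(X_{\tau_N}),f(X_{\tau_N})\rangle
=\sum_{s\in F_N}\sum_{\gamma\colon r\to s}p(\gamma)e_N(s)\langle v,T_\gamma f(s)\rangle
=\Ex_r\langle v,T_{0,\tau_N}f(X_{\tau_N})\rangle .
\]
The sequences $\langle k(X_n),f(X_n)\rangle$ and $T_{0,n}f(X_n)$ are bounded and
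converge almost surely, and $\tau_N\to\infty$. So as $N\to\infty$ this identity
becomes \eqref{eq_reproducing}.
\end{proof}

\begin{Cor}\label{cor_dense}
The Martin sections span a $\|\cdot\|_\partial$-dense subspace of the convergent
sections.
\end{Cor}
\begin{proof}
Let $\mathcal L$ be the Hilbert space obtained from the convergent sections by
separation and completion. For convergent $f$ put
\[
B_nf=\big(p^n(0,r)^{1/2}(\theta f)(r)\big)_r\in\bigoplus_r\Kcal_r .
\]
By Proposition \ref{prop_harm}, $\|B_nf\|_2^2=\Ex\|\theta f(X_n)\|_2^2$ increases
to $\|f\|_\partial^2$. So the $B_n$ extend to contractions on $\mathcal L$, and
$\|B_n\xi\|_2\to\|\xi\|_\partial$ for every $\xi\in\mathcal L$. If $\xi$ is
orthogonal to all $k_v$, then \eqref{eq_reproducing} and continuity give
$B_n\xi=0$ for all $n$. Thus $\xi=0$.
\end{proof}

\begin{Rem}\label{rem_doob}
Let $u\colon S\to(0,\infty)$ satisfy $u(s)=\sum_tp(s,t)u(t)$ and $u(0)=1$. We call
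such $u$ a \emph{normalised harmonic function}. The Doob transform
$p^u(s,t)=p(s,t)u(t)/u(s)$, with the same $T_{st}$, again satisfies Assumption
\ref{ass}. We mark the associated objects with a superscript $u$, and speak of
$u$-convergent sections. For $\gamma\colon r\to s$ we have
$p^u(\gamma)=p(\gamma)u(s)/u(r)$. Hence $m^u=mu$ and $k^u_v=k_v/u(r)$ for
$v\in\Kcal_r$. So $k_v$ is $u$-convergent, Corollary \ref{cor_dense} holds for
$\|\cdot\|_\partial^u$, and
\begin{equation}\label{eq_reproducing_u}
\langle k_v,f\rangle^u_\partial=u(r)\langle v,(\theta^uf)(r)\rangle
\end{equation}
for every $u$-convergent $f$.
\end{Rem}

\section{Convergence to the boundary for discrete quantum groups}\label{sec_quantum}

Recall that a sequence $(z_n)$ in $\Ncal$ tends to $z$ \emph{almost uniformly} if
for every $\eps>0$ there is a projection $e\in\Ncal$ with
$\varphi^\infty(1-e)<\eps$ and $\|(z_n-z)e\|\to0$. In the commutative case this is
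almost sure convergence, by Egorov's theorem.

\begin{Thm}\label{thm_main}
Let $G$ be a compact quantum group and $\mu$ a generating and transient
probability measure on $\Irr(G)$. Then:
\begin{enumerate}
\item Conjecture \ref{conj} holds;
\item for almost every path $(X_n)$ of the central walk,
\[
\lim_{n\to\infty}\big\|\big(a-\theta_0(a)\big)_{X_n}\big\|=0
\qquad\text{for all }a\in\tilde M;
\]
\item $j_n(a)\to j_\infty(a)$ almost uniformly for every $a\in\tilde M$.
\end{enumerate}
\end{Thm}

The proof occupies the subsections below. By \cite[Thm.\ 6.2]{NT03}, restated in
\cite[\S2.5]{Jordans}, Conjecture \ref{conj} implies the following statement,
which is therefore now unconditional.

\begin{Cor}
The map $\theta_0$ induces an isomorphism $\pi_\nu(M)''\cong H^\infty$ that is
equivariant for the actions of $G$ and $\hat G$.
\end{Cor}

If $G$ is not of Kac type, every generating measure is transient
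\cite[Thm.\ 2.6]{NT04}. So these results apply to all generating measures for
$\mathrm{SU}_q(2)$ and for the $q$-deformations of higher rank, $0<q<1$. For free
unitary quantum groups the corollary supplies the link between \cite{MN} and
\cite{VVV} mentioned in the introduction.

\subsection{The Martin kernel as a section}

We treat two cases together, the second for use in Section \ref{sec_cat}.
\begin{itemize}
\item[(Q)] $A_s=B(\Hcal_s)$ with the state $\varphi_s$.
\item[(C)] $A_s=\End_\Ccal(U_s\ten W)$ for a fixed nonzero object $W$, with the
state $\varphi_s=\tr_{U_s\ten W}$.
\end{itemize}
In both cases let $\Kcal_s$ be $A_s$ with the inner product $\varphi_s(a^*b)$, and
put $\varphi^n=\sum_sp^n(0,s)\varphi_s$ and $\hat\psi=\sum_sd_s^2\varphi_s$.
Elements of $\prod_sA_s$ are now sections. For $x\in A_t$ define
\[
T_{st}x=p(s,t)^{-1}P(x)_s
\]
if $p(s,t)>0$, and $T_{st}=0$ otherwise. If $p(s,t)=0$, then $P(x)_s=0$ by
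positivity. So $\Pcal=P$ on norm bounded families.

\begin{Lem}\label{lem_dictionary}
If $p(s,t)>0$, then $T_{st}$ is unital and completely positive, and
$\varphi_sT_{st}=\varphi_t$. In particular Assumption \ref{ass} holds. For
$x\in A_t$ and $y\in A_s$ we have
\begin{equation}\label{eq_duality}
\hat\psi(yP(x))=\hat\psi(\check P(y)x).
\end{equation}
Moreover $K(x)=k_{d_r^2x}$ for $x\in A_r$.
\end{Lem}
\begin{proof}
For quantum groups the duality \eqref{eq_duality} goes back to \cite{NT04}. We
give a proof that covers both cases. In case (C) morphisms are tacitly tensored
on the right with $\iota_W$.

Fix $r,s,t$. Let $w$ run over an orthonormal basis of isometries in
$\Hom(U_t,U_r\ten U_s)$. Then $P_r(x)_s$ is the normalised partial trace over
$U_r$ of $\sum_wwxw^*$. Hence
\begin{equation}\label{eq_pair}
\varphi_s\big(yP_r(x)_s\big)
=\frac{d_t}{d_rd_s}\sum_w\varphi_t\big(w^*(\iota_r\ten y)w\,x\big).
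\end{equation}
This uses $(\rho_r\ten\rho_s)w=w\rho_t$ in case (Q), and the trace property in
case (C). Taking $y=I_s$ and comparing with \eqref{eq_p} gives
$\varphi_sT_{st}=\varphi_t$. The map $T_{st}$ is completely positive, and it is
unital because $P(I_t)_s=p(s,t)I_s$. By the Kadison--Schwarz inequality it is a
contraction $\Kcal_t\to\Kcal_s$.

Next let $(R_r,\bar R_r)$ be a standard solution of the conjugate equations for
$U_r$, and let $z$ run over an orthonormal basis of isometries in
$\Hom(U_s,\bar U_r\ten U_t)$. Put
\[
\tilde z=(\iota_r\ten z^*)(\bar R_r\ten\iota_t)\in\Hom(U_t,U_r\ten U_s).
\]
For two basis elements, $\tilde z_1^*\tilde z_2$ is a scalar, and its unnormalised
trace equals that of $z_1z_2^*$, namely $d_s\delta_{z_1,z_2}$. By Frobenius
reciprocity we may therefore take the elements $(d_t/d_s)^{1/2}\tilde z$ as the
basis $\{w\}$. Then
\[
P_{\bar r}(y)_t=\frac1{d_r}\sum_z\tilde z^*(\iota_r\ten y)\tilde z
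=\frac{d_s}{d_rd_t}\sum_ww^*(\iota_r\ten y)w .
\]
Together with \eqref{eq_pair} this gives
$d_s^2\varphi_s(yP_r(x)_s)=d_t^2\varphi_t(P_{\bar r}(y)_t\,x)$. Averaging over $r$
proves \eqref{eq_duality}.

Replacing $y$ by $y^*$, we can write \eqref{eq_duality} as
$d_t^2\check P(y)_t=d_s^2p(s,t)T_{st}^*y$. By iteration, for $x\in A_r$,
\[
d_s^2\sum_{n\ge0}\check P^n(x)_s=d_r^2\sum_{\gamma\colon r\to s}p(\gamma)T_\gamma^*x .
\]
When $p(s,t)>0$, the identity $\varphi_sT_{st}=\varphi_t$ means that
$T_{st}^*I_s=I_t$. So for $x=I_0$ the right hand side is $m(s)I_s$. Dividing the
two expressions gives $K(x)=k_{d_r^2x}$.
\end{proof}

\subsection{Regularity}

\begin{Prop}\label{prop_core}
In both cases {\rm(Q)} and {\rm(C)}, let $x$ be finitely supported and let $h$ be
norm bounded with $Ph=h$. Then $a=K(x)$ satisfies
\begin{equation}\label{eq_cauchy}
\varphi^n(a^*a)+\varphi^l(a^*a)-2\re\varphi^n\big(a^*P^{l-n}(a)\big)\to0
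\qquad(l\ge n\to\infty),
\end{equation}
and $\lim_n\varphi^n(K(x)h)=\hat\psi(xh)$.
\end{Prop}
\begin{proof}
We may assume that $x\in A_r$. By Lemma \ref{lem_dictionary} and Theorem
\ref{thm_sections} the section $a$ is convergent. By \eqref{eq_delta} and the
Markov property, the expression in \eqref{eq_cauchy} equals $\Ex\,\delta_a(n,l)$.
It tends to $0$ by dominated convergence. Since $K(x)^*=K(x^*)$ and $\theta h=h$,
equation \eqref{eq_reproducing} gives
\[
\lim_n\varphi^n(K(x)h)=\langle K(x^*),h\rangle_\partial
=d_r^2\langle x^*,h_r\rangle=\hat\psi(xh).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Let $a=K(x)$. By \eqref{eq_En}, the expression in \eqref{eq_cauchy} equals
\[
\varphi^\infty\big((j_l(a)-j_n(a))^*(j_l(a)-j_n(a))\big).
\]
The sequence $(j_n(a))$ is bounded and $\varphi^\infty$ is faithful, so it
converges strongly. The same applies to $a^*=K(x^*)$. Thus $K(x)$ is regular. The
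second part of the conjecture is the last assertion of Proposition
\ref{prop_core}.
\end{proof}

\subsection{Almost sure convergence}

We now work in case (Q). With Section \ref{sec_rep} in mind we allow a Doob
transform by a normalised harmonic function $u$. On $\li$ the operator $\Pcal^u$
is unital and completely positive. It commutes with every $Q_\Lambda$, since the
$T_{st}$ do. Consequently, on the $u$-convergent elements of $\li$, the map
$\theta^u$ is contractive for the operator norm and preserves finiteness of the
spectrum.

\begin{Prop}\label{prop_norm}
Every $a\in\tilde M$ is $u$-convergent, and $\Pb^u$-almost surely
\begin{equation}\label{eq_norm}
\|(a-\theta^ua)_{X_n}\|\to0 .
\end{equation}
\end{Prop}
\begin{proof}
Let $\mathcal B$ be the space of $u$-convergent elements of $\li$ with finite
spectrum. It contains $\cc$ by transience, and it contains $K(\cc)$ by Lemma
\ref{lem_dictionary} and Remark \ref{rem_doob}.

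Let $a\in\mathcal B$ and $h=\theta^ua$. Then $a-h$ has finite spectrum, so
\eqref{eq_norm} follows from Proposition \ref{prop_harm} and \eqref{eq_spectral}.
As a result, $a^*-h^*$ and $a^*a-h^*h$ also tend to $0$ in operator norm along
almost every path. Since $\Pcal^uh^*=h^*$, we get $a^*\in\mathcal B$.

We claim that $a^*a\in\mathcal B$. By the Kadison--Schwarz inequality,
$(\Pcal^u)^n(h^*h)$ increases to some $h'\in\li$ with $\Pcal^uh'=h'$. The element
$y=h'-h^*h$ is positive, $\Pcal^uy\le y$, and $(\Pcal^u)^ny\to0$ pointwise. Thus
$\varphi_{X_n}(y)$ is a nonnegative $\Pb^u$-supermartingale whose mean tends to
$0$, so it tends to $0$ almost surely. As $\|y_s\|_2^2\le\|y\|\varphi_s(y)$, the
section $y$ is $u$-convergent. Hence so is $a^*a=h'-y+(a^*a-h^*h)$, which proves
the claim.

By polarisation $\mathcal B$ is a $*$-algebra, so its norm closure contains
$\tilde M$. Both $u$-convergence and \eqref{eq_norm} pass to norm limits, because
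$\theta^u$ is contractive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii) and (iii)]
Part (ii) is the case $u=1$ of Proposition \ref{prop_norm}. One null set serves
for all $a$, since $\tilde M$ is separable.

For (iii), call a bounded sequence $(z_n)$ in $\Ncal$ \emph{negligible} if for
every $\eps>0$ there is $y\in\Ncal_+$ with $\varphi^\infty(y)<\eps$ and
$z_n^*z_n\le y$ for all large $n$. Sums of negligible sequences are negligible. A
bounded sequence that tends to $0$ almost uniformly is negligible, because
$z^*z\le2\|ze\|^2+2\|z\|^2(1-e)$ for any projection $e$.

Conversely, let $(z_n)$ be negligible and $\eps>0$. Choose dominating elements
$y_i$, $i\ge1$, with $\varphi^\infty(y_i)<4^{-i}\eps$. Let $b$ be the strong limit
of the decreasing sequence $(1+\sum_{i\le N}2^iy_i)^{-1}$, and let
$e=1_{[1/2,1]}(b)$. Then
\[
\varphi^\infty(1-e)\le2\varphi^\infty(1-b)\le2\eps,\qquad
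e\le2b\le2(1+2^iy_i)^{-1}.
\]
Hence $\|ey_ie\|=\|y_i^{1/2}ey_i^{1/2}\|\le2^{1-i}$, and so $\|z_ne\|\to0$. Thus
negligible sequences tend to $0$ almost uniformly.

Let $a\in\tilde M$ and $h=\theta_0(a)$. By \eqref{eq_En} we have
$j_n(h)=E_n(j_\infty(a))$. We use the martingale theorem of Lance \cite{Lance} and
Dang-Ngoc \cite{DangNgoc}: if $E_n$ are conditional expectations preserving a
faithful normal state, onto an increasing sequence of subalgebras that generates
$\Ncal$, then $E_n(z)\to z$ almost uniformly for every $z\in\Ncal$. So
$j_n(h)-j_\infty(a)$ is negligible, and it remains to treat $z_n=j_n(a-h)$.

Put $f(s)=\|(a-h)_s\|^2$, so that $z_n^*z_n\le j_n(f)$. By coassociativity the
image of the centre of $\li$ under $j_n$ commutes with $j_l(\li)$ for $l\ge n$.
So these images generate a commutative von Neumann algebra. By \eqref{eq_En},
\[
\varphi^\infty\big(j_1(I_{s_1})\cdots j_n(I_{s_n})\big)
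=p(0,s_1)\cdots p(s_{n-1},s_n).
\]
The element $y_N=\sup_{n\ge N}j_n(f)$ of this commutative algebra therefore
satisfies $\varphi^\infty(y_N)=\Ex\sup_{n\ge N}f(X_n)$, which tends to $0$ by
(ii). Hence $(z_n)$ is negligible.
\end{proof}

\section{Convergence to the boundary for C$^*$-tensor categories}\label{sec_cat}

\begin{Thm}\label{thm_cat}
Let $\Ccal$ be a rigid C$^*$-tensor category with simple unit, and let $\mu$ be a
generating and transient probability measure on $\Irr(\Ccal)$. Then the random
walk defined by $\mu$ converges to the boundary in the sense of Definition
\ref{def_cat}.
\end{Thm}
\begin{proof}
The maps $\hat\Delta$, $P$ and $K$ commute with composition on either side by
$\iota\ten T$, where $T$ is a morphism of $\Ccal$. So we may regard natural
transformations as corners of elements of $\Nat_b(W,W)$ for a direct sum $W$. This
changes the quantity in \eqref{eq_catreg} only by a constant factor.

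To prove regularity we may thus assume that $U=V=W$, which is case (C). We have
\[
(\tr_\mu^{\ten n}\ten\tr_W)\hat\Delta^{n-1}=\varphi^n,\qquad
(\tr_\mu^{\ten(l-n)}\ten\iota^{\ten n})\hat\Delta^{l-1}=\hat\Delta^{n-1}P^{l-n}.
\]
Hence the quantity in \eqref{eq_catreg}, for the transformation $a=K(\eta)$, is
the expression in \eqref{eq_cauchy}. It tends to $0$ by Proposition
\ref{prop_core}, and the same holds for $a^*=K(\eta^*)$.

For \eqref{eq_catrep} put $x=\eta\ten\iota_Y$ and $h=\iota_U\ten\zeta$. Then $x$
is finitely supported, $K(x)=K(\eta)\ten\iota_Y$, and
$P(h)_Z=P(\zeta)_{Z\ten U}=h_Z$. So $\eta\ten\zeta=xh$ and
$K(\eta)\ten\zeta=K(x)h$. Regard $x$ and $h$ as elements of $\Nat_b(W,W)$ for
$W=(U\ten X)\oplus(U\ten Y)\oplus(V\ten Y)$. Both sides of \eqref{eq_catrep} then
lie in the finite dimensional algebra $\End_\Ccal(W)$. It suffices to compare
them after applying $\tr_W(T\,\cdot)$ for each $T\in\End_\Ccal(W)$. With
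$x'=(\iota\ten T)x$, the identity to be proved becomes
$\hat\psi(x'h)=\lim_n\varphi^n(K(x')h)$. This is Proposition \ref{prop_core}.
\end{proof}

\section{Representation of positive harmonic elements}\label{sec_rep}

We return to a compact quantum group $G$ and a generating and transient measure
$\mu$. A positive element $h\in\Ucal(G)$, not necessarily bounded, is
\emph{harmonic} if $h_s=\sum_tp(s,t)T_{st}h_t$ for all $s$. Put
$\tilde h=\rho^{-1/2}h\rho^{1/2}$. The functional
\[
b\mapsto\varphi_s(b\tilde h)=d_s^{-1}\Tr\big(b\,\rho_s^{-1/2}h_s\rho_s^{-1/2}\big)
\]
on $B(\Hcal_s)$ is positive and has norm $\varphi_s(h)$. As in \cite{NT04}, a
positive functional $\omega$ on $\tilde M$ \emph{represents} $h$ if
\[
\omega(K(x))=\hat\psi(x\tilde h)\qquad\text{for all }x\in\cc .
\]
Representing functionals exist by \cite[Thm.\ 3.3]{NT04}, but already for
ordinary groups they need not be unique. We single out a canonical one.

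\subsection{The minimal boundary}

The algebra $Q_0\tilde M$ consists of the elements of $\tilde M$ that are central
in $\li$. It is separable and unital and contains $c_0(S)$. So it equals
$C(\bar S)$ for a metrisable compactification $\bar S$ of $S$. With
$\partial S=\bar S\setminus S$ we have $C(\partial S)\subset M$. For $y\in\bar S$
put
\[
u_y(r)=d_r^{-2}K(I_r)(y)\qquad(r\in S).
\]
For $s\in S$, Lemma \ref{lem_dictionary} gives $u_s(r)=g(r,s)/g(0,s)$. By Fatou's
lemma every $u_y$ is superharmonic for $p$, and $u_y(0)=1$. By irreducibility
$u_y$ is strictly positive.

Let $u$ be a normalised harmonic function. By Proposition \ref{prop_norm}, for
$f\in C(\bar S)$ the sequence $f(X_n)=\langle I_{X_n},f_{X_n}\rangle$ converges
$\Pb^u$-almost surely. Hence $X_n$ converges $\Pb^u$-almost surely to a point
$X_\infty\in\partial S$. Let $\lambda_u$ be the distribution of $X_\infty$.

\begin{Def}
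The \emph{minimal boundary} is
\[
\dmin=\{y\in\partial S:\ u_y\text{ is harmonic and }\Pb^{u_y}(X_\infty=y)=1\}.
\]
A positive functional on $M$ is \emph{concentrated on the minimal boundary} if its
restriction to $C(\partial S)$ is a measure carried by $\dmin$.
\end{Def}

The set $\dmin$ is Borel. Indeed, the points $y$ for which $u_y$ is harmonic form
a Borel set, and $y\mapsto\Pb^{u_y}$ is a Borel kernel on it. The next lemma is
the classical argument, compare \cite{Dynkin}, carried out on $\bar S$.

\begin{Lem}\label{lem_min}
The map $u\mapsto\lambda_u$ is a bijection from the normalised harmonic functions
onto the probability measures on $\dmin$. Its inverse is
$\lambda\mapsto\int u_y\,d\lambda(y)$.
\end{Lem}
\begin{proof}
Apply \eqref{eq_reproducing_u} with $v=I_r$ and $f\in C(\bar S)$. This gives
\begin{equation}\label{eq_classical}
\int u_y(r)f(y)\,d\lambda_u(y)=u(r)\,\Ex^u_r f(X_\infty).
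\end{equation}
For $f=1$ we get $u=\int u_y\,d\lambda_u(y)$. Since $u$ is harmonic and the $u_y$
are superharmonic, $u_y$ is harmonic for $\lambda_u$-almost every $y$.

Let $[\gamma]$ be the cylinder set of a path $\gamma\colon0\to r$, so that
$\Pb^u([\gamma])=p(\gamma)u(r)$. Multiplying \eqref{eq_classical} by $p(\gamma)$
and using the Markov property, we obtain
\[
\int\Pb^{u_y}([\gamma])f(y)\,d\lambda_u(y)=\Ex^u\big[1_{[\gamma]}f(X_\infty)\big].
\]
So under $\Pb^u$ the joint distribution of the path and its limit is
$\int\Pb^{u_y}\ten\delta_y\,d\lambda_u(y)$. This distribution is carried by the
pairs in which the path converges to the point. Hence $\Pb^{u_y}(X_\infty=y)=1$
for $\lambda_u$-almost every $y$, that is, $\lambda_u(\dmin)=1$.

Conversely, let $\lambda$ be a probability measure on $\dmin$ and put
$u=\int u_y\,d\lambda(y)$. Then $u$ is a normalised harmonic function. The
identity $\Pb^u=\int\Pb^{u_y}d\lambda(y)$ holds on cylinder sets, hence
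everywhere. It follows that $\lambda_u=\int\delta_y\,d\lambda(y)=\lambda$.
\end{proof}

This bijection is affine, so it matches extreme points. Therefore $y\mapsto u_y$
identifies $\dmin$ with the minimal Martin boundary of the central walk.

\subsection{Existence and uniqueness}

\begin{Thm}\label{thm_rep}
Let $h\in\Ucal(G)$ be positive and harmonic.
\begin{enumerate}
\item The limit $\nu^h(a)=\lim_n\sum_sp^n(0,s)\varphi_s(a\tilde h)$ exists for
every $a\in\tilde M$. It defines a positive functional on $M$ that represents $h$
and is concentrated on the minimal boundary.
\item No other positive functional on $M$ has these two properties.
\end{enumerate}
Moreover, every positive functional on $M$ that is concentrated on the minimal
boundary equals $\nu^h$ for some positive harmonic $h$.
\end{Thm}
\begin{proof}
We first prove (i). The function $u(s)=\varphi_s(h)$ is harmonic by Lemma
\ref{lem_dictionary}. If $h\ne0$, it is strictly positive by irreducibility, and
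after scaling we may assume that $u(0)=1$. Then
\[
\nu_n(a)=\sum_sp^n(0,s)\varphi_s(a\tilde h)
\]
defines a state on $\tilde M$. Fix a finite set $\Lambda\subset S$ and consider
the section $f=u^{-1}Q_\Lambda\tilde h$. By \eqref{eq_spectral}, for
$b\in B(\Hcal_s)$,
\[
|\langle b,f_s\rangle|=u(s)^{-1}\big|\varphi_s\big((Q_\Lambda b)^*\tilde h\big)\big|
\le\|Q_\Lambda b\|\le C_\Lambda\|b\|_2 .
\]
So $f$ is a bounded section. The maps $T_{st}$ commute with $Q_\Lambda$ and with
the modular group, hence also with $h\mapsto\tilde h$. Therefore $\Pcal^uf=f$, and
$f$ is $u$-convergent by Proposition \ref{prop_harm}.

If $a\in\tilde M$ and $Q_\Lambda a=a$, then Proposition \ref{prop_norm} gives
\[
\nu_n(a^*)=\Ex^u\langle a_{X_n},f_{X_n}\rangle\to\langle a,f\rangle^u_\partial .
\]
The elements of finite spectrum are dense in $\tilde M$, so $\nu_n$ converges
weakly$^*$ to a state $\nu^h$. Given $x\in B(\Hcal_r)$, choose $\Lambda$ with
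$Q_\Lambda x=x$. Then \eqref{eq_reproducing_u} yields
\[
\nu^h(K(x^*))=\langle K(x),f\rangle_\partial^u
=d_r^2u(r)\langle x,f_r\rangle=\hat\psi(x^*\tilde h),
\]
so $\nu^h$ represents $h$. For $c\in C(\bar S)$ we have $\nu_n(c)=\Ex^uc(X_n)$,
so the restriction of $\nu^h$ to $C(\bar S)$ is $\lambda_u$. In particular
$\nu^h(I_s)=0$ for all $s$, and $\nu^h$ factors through $M$. By Lemma
\ref{lem_min} it is concentrated on the minimal boundary.

A functional determines the element that it represents. So (ii) and the last
assertion both follow once we show this: every state $\omega$ on $M$ that is
concentrated on the minimal boundary equals $\nu^h$ for some positive harmonic
$h$. Let $\lambda$ be the restriction of $\omega$ to $C(\partial S)$.

The functional $\omega\circ K$ on $\cc$ is positive, so it equals
$\hat\psi(\,\cdot\,\tilde h)$ for a unique positive $h\in\Ucal(G)$. For positive
$x\in\cc$ and finite $F\subset S$ we have $K(1_F\check P(x))\le K(x)$. By
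\eqref{eq_duality} this gives
\[
\hat\psi\big(x\,P(1_F\tilde h)\big)=\hat\psi\big(1_F\check P(x)\tilde h\big)
\le\hat\psi(x\tilde h).
\]
Hence $P(1_Fh)\le h$ for all $F$, so $Ph$ is defined and $Ph\le h$. The function
\[
u(r):=\varphi_r(h)=d_r^{-2}\omega(K(I_r))=\int u_y(r)\,d\lambda(y)
\]
is harmonic, and $\lambda=\lambda_u$, by Lemma \ref{lem_min}. Thus
$\varphi_s(h-Ph)=0$ for all $s$. As $\varphi_s$ is faithful on $B(\Hcal_s)$, the
element $h$ is harmonic.

The states $\omega$ and $\nu^h$ now agree on $K(\cc)$, and both restrict to
$\lambda_u$ on $C(\bar S)$. For $b\in\tilde M$, the Cauchy--Schwarz inequality and
\eqref{eq_spectral} give
\[
|\omega(Q_\Lambda b)|^2\le C_\Lambda^2\,\omega\big(Q_0(b^*b)\big)
=C_\Lambda^2\lim_n\Ex^u\|b_{X_n}\|_2^2=C_\Lambda^2\big(\|b\|^u_\partial\big)^2 ,
\]
and the same bound holds for $\nu^h$. Let $a\in\tilde M$ with $Q_\Lambda a=a$, and
let $x\in\cc$. Since $Q_\Lambda K(x)=K(Q_\Lambda x)$, we obtain
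\[
|(\omega-\nu^h)(a)|=\big|(\omega-\nu^h)\big(Q_\Lambda(a-K(x))\big)\big|
\le2C_\Lambda\|a-K(x)\|^u_\partial .
\]
By Proposition \ref{prop_norm}, Corollary \ref{cor_dense} and Remark
\ref{rem_doob}, the right hand side can be made arbitrarily small by the choice of
$x$. So $\omega$ and $\nu^h$ agree on the elements of finite spectrum, and hence
$\omega=\nu^h$.
\end{proof}

A nonzero positive harmonic element is called \emph{minimal} if every positive
harmonic element below it is a scalar multiple of it.

\begin{Cor}
For positive harmonic elements, $h\le h'$ if and only if $\nu^h\le\nu^{h'}$. A
nonzero positive harmonic element $h$ is minimal if and only if $\nu^h$ is a
multiple of a pure state of $M$.
\end{Cor}
\begin{proof}
The map $h\mapsto\nu^h$ is additive and positively homogeneous. By Theorem
\ref{thm_rep} it is a bijection onto the cone of positive functionals
concentrated on the minimal boundary. Any positive functional dominated by a
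member of this cone belongs to the cone. Both assertions follow.
\end{proof}

\end{document}
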